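\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lines on grassmannians and generalized flags]{Lines on
grassmannians and ind-varieties of generalized flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Penkov and Tikhomirov have shown that a direct limit of admissible
linear embeddings of ordinary, orthogonal or symplectic flag varieties
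is an ind-variety of generalized flags. We give a short proof which
does not use their inductive classification of linear morphisms of
grassmannians. Its place is taken by one identity between line bundles
on a variety of lines, valid in all three types.
\end{abstract}

\maketitle

\section{Introduction}

The homogeneous spaces which serve as flag varieties for the classical
ind-groups were described by Dimitrov and Penkov \cite{DP}. Their
points are \textit{generalized flags}, chains of subspaces whose order
type can be much more complicated than that of $\mathbb{Z}$. Penkov and
Tikhomirov \cite{PT2} later found that these ind-varieties can be
reached without reference to a group. They singled out, by geometric
conditions, the \textit{admissible} linear embeddings of flag
varieties. Their main result (Corollary 4.4 combined with Theorem 5.3,
and Corollary 5.4, of \cite{PT2}) is that \textit{the direct limit of a
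chain of admissible embeddings of ordinary, orthogonal or symplectic
flag varieties is isomorphic to an ind-variety of generalized flags,
and is therefore homogeneous.}

The heaviest ingredient of their proof is the classification of linear
morphisms of grassmannians \cite[Thm.~1]{PT1}. It is obtained by an
induction on the dimension of the subspaces, in which one follows
families of maximal projective spaces and quadrics, type by type. The
more recent papers \cite{FP} and \cite{PTs} build on this
classification.

The purpose of this paper is to prove the main result of \cite{PT2}
directly. A line on a grassmannian consists of the subspaces between
two given spaces $A\subset B$. A linear morphism takes it to a line
given by $A'\subset B'$, and on the variety of lines we have
$$
\det A'\otimes\det B'\simeq\det A\otimes\det B.
$$
The duals of the two factors on the left are globally generated, and
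the dual of the right-hand side is a product of two, or occasionally
three, fundamental line bundles. Hence there are very few possibilities
for $\det A'$. In the essential one, $\det A'\simeq\det A$, a single
pushforward produces the linear operator which induces the morphism.
There is no induction, and maximal projective spaces and quadrics need
not be classified. The same pushforward settles the orthogonal
grassmannians of Picard rank two, which need a separate argument in
\cite{PT2}.

The idea of studying a map of grassmannians through its effect on
linear subvarieties goes back to Chow \cite{C}, and is also the basis
of \cite{PT1}. For the classical description of lines we refer to
\cite{LM}. In passing from grassmannians to flags and then to the
limit, we keep three ideas of \cite{PT2}: a constant subspace inside a
moving flag yields a direct product, an operator which preserves all
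flags is a scalar, and a point of the limit orders a basis. No result
of \cite{PT1} or \cite{PT2} is assumed.

The main result, Theorem \ref{main}, is proved without additional
hypotheses. The intermediate statement that a single admissible
embedding is a standard extension \cite[Cor.~4.4]{PT2} is recovered in
full for ordinary and symplectic flags. For orthogonal flags it needs a
small correction, as an example in the appendix shows. We prove the
corrected statement when source and target have the same number of
spinor factors. We do not treat an embedding which raises this number;
a chain contains at most two of these, so they do not affect the limit.

\medskip
{\bf Notation.} The base field is $\CC$. We write $(\cdot)^\vee$ for
the dual and $\Ann$ for the annihilator in the dual space. For a vector
bundle $E$ we set $\delta(E):=[\det E^\vee]$, and we write Picard
groups additively. If $E$ is a subbundle of a trivial bundle, then
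$\delta(E)$ is globally generated and $\delta(\Ann E)=\delta(E)$. A
constant subbundle $W\otimes\OO$ is denoted simply by $W$.

\section{Linear and admissible embeddings of flag varieties}

A \textit{flag variety} $X$ is either an ordinary one,
$Fl(m_1,\dots,m_k,V)$, or a variety $FlO(m_1,\dots,m_k,V)$ or
$FlS(m_1,\dots,m_k,V)$ of isotropic flags for a nondegenerate symmetric
or symplectic form on $V$. Its points are
$F=(F_1\subset\dots\subset F_k)$ with $\dim F_i=m_i$, and its
tautological bundles are $S_1\subset\dots\subset S_k$. For $k=1$ we get
the \textit{grassmannians} $G(m,V)$, $GO(m,V)$, $GS(m,V)$, with points
$x$ and tautological bundle $S$. In the orthogonal case $\dim V\ge7$,
and if $2m_k=\dim V$ we take one connected component. If moreover
$m_{k-1}=m_k-1$, then $F_{k-1}$ determines $F_k$, and we omit $F_k$.

The \textit{defect} of $GO(m,V)$ is $\dim V-2m$. An orthogonal
grassmannian of defect $0$ or $1$ is a \textit{spinor} grassmannian. In
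defect $1$, let $\tilde V=V\oplus\CC e$ be an orthogonal sum with
$(e,e)\ne0$. Each $M\in GO(m,V)$ lies in a unique
$\tilde M\in GO(m+1,\tilde V)$, and $M\mapsto\tilde M$ is an
isomorphism onto a grassmannian of defect $0$.

The \textit{factors} of $X$ are the grassmannians of the members $F_i$,
except that a grassmannian of defect $2$ is replaced by the two spinor
grassmannians onto which it projects. The Picard group of a factor is
generated by a very ample bundle $\OO(1)$. We have
$\det S^\vee\simeq\OO(2)$ on a spinor factor and
$\det S^\vee\simeq\OO(1)$ on the others. The pullbacks of the bundles
$\OO(1)$ are the \textit{preferred generators} of $\Pic X$. If there
are two spinor factors, $\delta(S_k)$ is the sum of their generators.

We use three standard facts.
\begin{enumerate}
\item[(F1)] The preferred generators form a basis of $\Pic X$, and the
globally generated classes are their nonnegative integer combinations.
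\item[(F2)] $H^0(X,S_i^\vee)=V^\vee$. Thus a homomorphism from $S_i$ to
a trivial bundle $U$ is induced by a linear operator $V\to U$.
\item[(F3)] Let $\pi$ be a natural projection of $X$ onto a flag
variety or a point, so that $\pi_*\OO=\OO$. A morphism $X\to\PP^r$
which pulls $\OO(1)$ back to a bundle $\pi^*\mathcal{L}$ factors
through $\pi$, and the induced morphism is finite if $\mathcal{L}$ is
ample. In particular, a subbundle $E$ of a trivial bundle with
$\delta(E)=0$ is constant.
\end{enumerate}

A morphism of flag varieties is \textit{linear} if it is nonconstant
and pulls each preferred generator back to a preferred generator or to
$0$. Let $\phi:X\hookrightarrow Y$ be a linear embedding, where $X$ and
$Y$ are both ordinary, both orthogonal or both symplectic. By (F3), the
map from $X$ to a factor of $Y$ is either constant or induced by a
linear morphism from a factor of $X$. We call these linear morphisms
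between factors the \textit{components} of $\phi$. As $\phi$ is
injective, every factor of $X$ is the source of a component.

\begin{definition}\label{adm}
The linear embedding $\phi$ is \textit{admissible} if the following
conditions hold.
\begin{enumerate}
\item[(a)] $\phi$ is not the composition of the natural map from $X$ to
a product of two or more varieties of subflags with an embedding of
this product into $Y$.
\item[(b)] In the ordinary case, no component has its image in a
projective subspace of its target. In the isotropic cases, no component
has its image in a subvariety isomorphic to an ordinary grassmannian
or, in the orthogonal case, to a smooth quadric of dimension at least
$3$. If $Y$ has two spinor factors, the components with these targets
are exempt.
\end{enumerate}
\end{definition}

\begin{remark}
Condition (b) is condition (c) of \cite{PT2}, less a requirement in
defect $2$ which we do not need. In defect $2$ the second generator is
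normalized differently in \cite{PT2}. The linear morphisms considered
there go from defect $2$ to defect $2$ and respect both generators
\cite[Ex.~2.2]{PT2}, so they are linear in our sense. We allow $k=1$,
whereas \cite[Def.~2.1]{PT2} has $k>1$.
\end{remark}

A base point free subsystem of $|\OO(1)|$ maps a projective space or a
smooth quadric onto a projective space or a smooth quadric. Hence the
source of a component subject to (b) is not a projective space, nor a
quadric in the orthogonal case. In particular it satisfies
\begin{equation}\label{range}
m\ge2,\quad\text{and}\quad m\le\dim V-2\ \text{ in the ordinary case}.
\end{equation}

\section{Standard extensions and tautological bundles}

From now on $Y$ consists of flags with $l$ members in a space $V'$. We
set $F_0=0$ and $F_{k+1}=V$.

\begin{definition}[cf.\ {\cite[Prop.~3.4]{PT2}}]
An embedding $\phi:X\hookrightarrow Y$ is a \textit{strict standard
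extension} if there are a decomposition $V'=V\oplus H$, subspaces
$W_1\subset\dots\subset W_l\subset H$, and a nondecreasing map
$p:\{1,\dots,l\}\to\{0,\dots,k+1\}$ taking all the values $1,\dots,k$,
such that
\begin{equation}\label{std}
\phi(F)_j=F_{p(j)}\oplus W_j\qquad(1\le j\le l).
\end{equation}
In the isotropic cases the decomposition must be orthogonal. A
\textit{standard extension} is a strict one or, in the ordinary case, a
strict one composed with the duality isomorphism $F\mapsto\Ann F$.
\end{definition}

Taking annihilators in \eqref{std}, we see that the duality may be
applied on either side. A composition of strict standard extensions is
again one. The next lemma is our means of recognizing standard
extensions.

\begin{lemma}\label{hyper}
Let $X$ be a grassmannian with $m\ge2$, and let $\pi:P\to X$ be the
bundle of hyperplanes $A\subset S$. Let $E\subset V'$ be a subbundle on
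$X$, and $A'\subset\pi^*E$ a subbundle of corank one on $P$, such that
$\delta(E)=\delta(S)$ and $\delta(A')=\delta(A)$. Then there are a
subspace $W\subset V'$ and an operator $f:V\to V'$, injective on the
fibers of $S$, with
$$
E=f(S)\oplus W,\qquad A'=f(A)\oplus W.
$$
If $X$ is ordinary, $x\mapsto E_x$ is a strict standard extension. If
$X$ is isotropic and $E$ is isotropic for a nondegenerate form of the
same kind on $V'$, this is so unless $f(V)+W$ is isotropic.
\end{lemma}

\begin{proof}
By assumption $\pi^*E/A'\simeq\pi^*S/A$. Since $\pi_*(\pi^*S/A)=S$, the
surjection $\pi^*E\to\pi^*S/A$ comes from a homomorphism $h:E\to S$,
and $A'=h^{-1}(A)$. The image of $h_x$ lies in no hyperplane of $x$, so
$h$ is surjective. Its kernel has trivial determinant, hence is a
constant $W$ by (F3). By (F2), the inverse map
$S\simeq E/W\subset V'/W$ is induced by an operator $V\to V'/W$. Let
$f$ be a lift of this operator.

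In the ordinary case every vector lies in some $x$, so $V\to V'/W$ is
injective. In the isotropic cases $W\perp f(V)$, because the spaces $x$
span $V$. The form pulled back by $f$ vanishes on every $x\in X$, so it
is a multiple of the form of $V$. If this multiple is zero, $f(V)+W$ is
isotropic. Otherwise we rescale $f$ to an isometry and take
$H=f(V)^\perp$.
\end{proof}

\begin{lemma}\label{hom}
Let $X$ be a flag variety with $m_1\ge2$. A nonzero homomorphism
$S_a\to S_b$ exists only for $a\le b$, and is a multiple of the
inclusion. If $X$ is ordinary, every homomorphism $S_a\to\Ann S_b$ is
zero.
\end{lemma}

\begin{proof}
By (F2), a homomorphism $S_a\to S_b$ is an operator $\theta$ on $V$
with $\theta(F_a)\subset F_b$ for all $F$. Let $v\ne0$, with $v$
isotropic if there is a form. The members $F_b$ of the flags with
$v\in F_1$ intersect in $\CC v$, so $v$ is an eigenvector. These
vectors $v$ form an irreducible set spanning $V$, hence $\theta$ is a
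scalar. Similarly, a homomorphism $S_a\to\Ann S_b$ is a bilinear form
which vanishes on every $F_a\times F_b$. It is zero, as any two vectors
lie in some $F_1$.
\end{proof}

One more embedding is needed. If $X$ is orthogonal and its last member
has defect $1$, we define
$$
\iota:X\hookrightarrow\tilde X:=FlO(m_1,\dots,m_{k-1},m_k+1,\tilde V),
\quad F\mapsto(F_1\subset\dots\subset F_{k-1}\subset\tilde F_k).
$$

\section{The explicit form of an admissible embedding}

Let $X$ be a grassmannian with $\Pic X\simeq\mathbb{Z}$ which satisfies
\eqref{range}. We attach to it a flag variety $L$ parametrizing lines
$\ell\subset X$.
\begin{itemize}
\item In general, $L$ consists of the flags $A\subset B$ of dimensions
$m-1$ and $m+1$, isotropic if there is a form, and
$\ell=\{x\mid A\subset x\subset B\}$.
\item If $X=GS(m,V)$ is lagrangian, $L=GS(m-1,V)$ consists of the
spaces $A$, and we put $B=A^\perp$.
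\item If $X$ is a spinor grassmannian, we take it of defect $0$. Then
$L=GO(m-2,V)$, and $A\in L$ gives the line $\{x\mid x\supset A\}$.
\end{itemize}
On ordinary and on spinor grassmannians every line is of this form
\cite{LM}.

Let $\lambda\in\Pic L$ be the determinant of the rank $2$ bundle with
fibers $H^0(\ell,\OO(1))$. In the first two cases the dual fiber is
$\det A\otimes(B/A)$. In the spinor case, for a coordinate subspace
$A$, the dual fiber is spanned by two half-spin weight vectors. Their
weights add up to $\varepsilon_1+\dots+\varepsilon_{m-2}$, the weight
of $\det A$. Thus
\begin{equation}\label{lambda}
\lambda=\delta(A)\ \text{ if $X$ is spinor},\qquad
\lambda=\delta(A)+\delta(B)\ \text{ otherwise}.
\end{equation}

A linear morphism $\phi:X\to G(n,V')$ maps each $\ell$ isomorphically
onto a line $\{y\mid A'\subset y\subset B'\}$. For any two distinct
points $x_1,x_2\in\ell$ we have $A'=\phi(x_1)\cap\phi(x_2)$ and
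$B'=\phi(x_1)+\phi(x_2)$, so $A'$ and $B'$ are subbundles of $V'$ on
$L$.

\begin{lemma}\label{key}
We have $\delta(A')+\delta(B')=\lambda$. If $X$ is a spinor
grassmannian, then $A'$ or $B'$ is constant; that is, the spaces
$\phi(x)$ all contain a fixed $(n-1)$-space or all lie in a fixed
$(n+1)$-space.
\end{lemma}

\begin{proof}
Pullback by $\phi$ identifies the bundles with fibers
$H^0(\phi(\ell),\OO(1))$ and $H^0(\ell,\OO(1))$. The determinant of the
former is $\delta(A')+\delta(B')$, as in \eqref{lambda}. In the spinor
case $\lambda$ generates $\Pic L$, so one summand vanishes by (F1), and
(F3) applies.
\end{proof}

If $X$ is isotropic, suppose now that $V'$ has a nondegenerate form of
the same kind and that all $\phi(x)$ are isotropic. We call $\phi$
\textit{degenerate} if all $\phi(x)$ contain a fixed $(n-1)$-space, or
all lie in a fixed space $U$, where $\dim U=n+1$ in the ordinary case
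and $U$ is isotropic in the other cases. A component with non-spinor
target cannot be degenerate, by (b): its image would lie in a
projective space, in a quadric (orthogonal case), or in $G(n,U)$.

If $A'$ or $B'$ is constant, $\phi$ is degenerate. Indeed, in the
orthogonal case $B'$ is always isotropic, being a union of isotropic
spaces. In the symplectic case, if $B'$ is constant and not isotropic,
then $A'$ is its radical and is constant too. So Lemma \ref{key} shows
that for an admissible embedding
\begin{equation}\label{spin}
\text{a component with spinor source has spinor target.}
\end{equation}

\begin{proposition}\label{grass}
If $X$ is not a spinor grassmannian, then $\phi$ is degenerate, or a
standard extension, or \emph{exceptional} in the following sense: $X$
is orthogonal of defect $3$ or $4$, and there are a spinor grassmannian
$Z$ of $V$ and a morphism $a:Z\to G(n-1,V')$ such that
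$$
A'=a(M)\ \text{ for }B\subset M\in Z,\qquad
\phi(x)=\sum_{M\supset x}a(M),
$$
and $\dim Z\le\dim V'-2n+2$.
\end{proposition}

\begin{proof}
The class $\delta(A)$ is a preferred generator of $\Pic L$. So is
$\delta(B)$, except in defect $3$ or $4$, where it is a sum of two
spinor generators, possibly equal. By Lemma \ref{key} and (F1), one of
$\delta(A')$, $\delta(B')$ is therefore $0$, or $\delta(A)$, or a
spinor generator. If it is $0$, then $\phi$ is degenerate.

Let $\delta(A')=\delta(A)$. By (F3), $A'$ depends only on $A$. Every
pair $A\subset x$ comes from a line in $L$, so $A'\subset\phi(x)$.
Lemma \ref{hyper} shows that $\phi$ is a strict standard extension or
is degenerate.

Let $\delta(B')=\delta(A)\ne\delta(A')$. The same argument, applied to
$\Ann B'\subset\Ann\phi(x)$, gives $\Ann\phi(x)=f(x)\oplus W$ with
$f:V\to V'^\vee$. In the ordinary case $\phi$ is then a standard
extension. In the isotropic cases $X$ is not lagrangian, since
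$\lambda\ne2\delta(A)$. So $\dim V\ge2m+2$, and any two linear forms on
$V$ vanish on a common $x\in X$. Hence any two vectors of $U=\Ann W$
lie in a common $\phi(x)$. Thus $U$ is isotropic and $\phi$ is
degenerate.

Finally, let $\delta(A')$ or $\delta(B')$ be the generator of a spinor
factor $Z$ of $L$. By (F3), $A'=a(M)$ or $B'=b(M)$ for
$B\subset M\in Z$, where $a$ or $b$ is a finite linear morphism. Each
$x$ lies in infinitely many $M\in Z$, so
$$
\phi(x)=\sum_{M\supset x}a(M)\qquad\text{or}\qquad
\phi(x)=\bigcap_{M\supset x}b(M).
$$
Apply Lemma \ref{key} to $a$ or $b$. In each case one of its two
alternatives would make $\phi$ constant. In the case of $b$, the spaces
$b(M)$ are therefore infinitely many isotropic hyperplanes of a fixed
space $U$. Then $U$ is isotropic and $\phi$ is degenerate. In the case
of $a$, the spaces $a(M)$ contain a fixed $(n-2)$-space $W$. Then $a$
is a finite map from $Z$ to the quadric in $\PP(W^\perp/W)$, which has
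dimension $\dim V'-2n+2$.
\end{proof}

\begin{proposition}\label{top}
Let $V$ and $V'$ be orthogonal spaces of dimensions $2s$ and $2t$.

(i) A linear morphism $\phi:GO(s,V)\to GO(t,V')$ which satisfies
\textup{(b)} is a standard extension.

(ii) A morphism $\phi:GO(s-1,V)\to GO(t-1,V')$ which pulls the two
spinor generators back to the two spinor generators is a standard
extension.
\end{proposition}

\begin{proof}
(i) We have $s\ge5$, since for $s=4$ the source is a quadric. Taking
lines to lines, $\phi$ induces a morphism
$\psi:GO(s-2,V)\to GO(t-2,V')$ which respects the classes $\lambda$, as
in Lemma \ref{key}. So $\psi$ is linear by \eqref{lambda}, and
Proposition \ref{grass} applies. As $\dim GO(s,V)\ge10>6$, $\psi$ is
not exceptional.

If all $\psi(A)$ contain a fixed $(t-3)$-space, so do all $\phi(x)$,
and the image of $\phi$ lies in a $\PP^3$. If all $\psi(A)$ lie in a
maximal isotropic space $U$, then $\dim(\phi(x)\cap U)\ge t-1$ because
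$\psi$ is finite. The points of $GO(t,V')$ with this property form a
single point or a $\PP^{t-1}$. Both cases contradict (b). Hence
$\psi(A)=A\oplus W$, and summing over $A\subset x$ gives
$\phi(x)=x\oplus W$.

(ii) The source is the bundle of hyperplanes $A\subset S$ over
$GO(s,V)$. By (F3), one of the two maximal isotropic spaces containing
$A'=\phi(A)$ defines a nonconstant bundle $E$ on $GO(s,V)$ with
$\delta(E)=\delta(S)$. Also $\delta(A')=\delta(A)$. Now apply Lemma
\ref{hyper}. The space $f(V)+W$ is not isotropic, as it contains two
different maximal isotropic subspaces.
\end{proof}

\begin{theorem}\label{finite}
Let $\phi:X\hookrightarrow Y$ be admissible. In the ordinary and
symplectic cases $\phi$ is a standard extension. In the orthogonal
case, suppose that $X$ has Picard rank at least $2$ and as many spinor
factors as $Y$. Then $\phi$ is a standard extension, or is $\iota$
followed by a standard extension.
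\end{theorem}

\begin{proof}
Let $E_1\subset\dots\subset E_l$ be the pullbacks of the tautological
bundles of $Y$.

\textit{Step 1: the individual bundles.} By \eqref{spin}, the
components match the spinor factors of $X$ and $Y$ bijectively. If
there are any, Proposition \ref{top} shows that $E_l$ is a standard
extension of $S_k$, once grassmannians of defect $1$ are replaced by
those of defect $0$. The other components are standard or exceptional
by Proposition \ref{grass}.

Suppose that $E_j$ is given by an exceptional component, applied to the
member $x$ of $F$. As the Picard rank is at least $2$, the flag has
another member $y$, and its defect is not $3$ or $4$. So some $E_i$ has
fibers $y\oplus W$ with $W$ isotropic (after the replacement just
mentioned, if necessary).

If $j<i$, let $\eta$ be the projection along $W$. Then $\eta(E_j(x))$
lies in every $y$ incident with $x$, hence in $x$. So $\eta(a(M))$ lies
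in every $x\subset M$ and is zero. Thus $E_j\subset W$, contrary to
(b). If $j>i$, then $i<l$, so $y$ has defect at least $5$ and
$y\subset x$. Varying $y$, we get $E_j(x)\supset x$. Hence
$A'\supset A$ for every line, and $a(M)\supset M$. So the isotropic
space $E_j(x)$ contains two different maximal isotropic subspaces of
$V$, which is absurd. Thus no component is exceptional.

\textit{Step 2: a common decomposition of $V'$.} Put $r=l-1$ if $Y$ has
exactly one spinor factor, and $r=l$ otherwise. For $j\le r$ let $W_j$
be the intersection of all fibers of $E_j$, so that
$W_1\subset\dots\subset W_r$. By Step 1, a nonconstant $E_j$ equals
$f_j(T_j)\oplus W_j$, where $T_j$ is $S_{p(j)}$ or, in the ordinary
case, possibly $\Ann S_{p(j)}$. Let $i$ be the first index with $E_i$
nonconstant. Dualizing $X$ if necessary, we assume $T_i=S_{p(i)}$.

Suppose that $j<r$, that $E_j$ is nonconstant, and that
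$E_j\subset W_{j+1}$. In the isotropic cases this contradicts (b). In
the ordinary case $E_{j+1},\dots,E_l$ must all be constant. For
otherwise
$$
(F,F')\mapsto\big(E_1(F),\dots,E_j(F),E_{j+1}(F'),\dots,E_l(F')\big)
$$
would induce an embedding of a product of two varieties of subflags,
and $\phi$ would factor through it, contrary to (a).

Hence the indices $j\le r$ with $E_j$ nonconstant form an interval
$[i,i']$, where $i'=r$ in the isotropic cases. Moreover, for
$i\le j<i'$ the homomorphism
$$
T_j\simeq E_j/W_j\to E_{j+1}/W_{j+1}\simeq T_{j+1}
$$
is nonzero. Lemma \ref{hom} shows successively that
$T_{j+1}=S_{p(j+1)}$, that $p(j)\le p(j+1)$, and that $f_j$ is a
nonzero multiple of $f_{j+1}$ modulo $W_{j+1}$. So every $f_j$ can be
replaced by $f_i$.

Identify $V$ with $f_i(V)$. In the isotropic cases $H=V^\perp$ contains
$W_r$, since $E_r$ is isotropic. In the ordinary case take any
complement $H$ of $V$ containing $W_{i'}$. The constant spaces $E_j$
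with $j<i$ lie in $H$. Those with $j>i'$ contain $V$, so they equal
$V\oplus(E_j\cap H)$. This proves \eqref{std} for $j\le r$, and the
theorem if $r=l$.

\textit{Step 3: one spinor factor.} The space $E_l(F)$ depends only on
$M=F_k$ and contains every $F_1\subset M$, so it contains $M$. Since
$\delta(E_l)=\delta(S_k)$, the quotient $E_l/S_k$ is a subbundle with
trivial determinant of $N\oplus H$, where $N=(S_k^\perp\cap V)/S_k$. If
$\dim V$ is even, $N=0$. If $\dim V$ is odd, $N$ is trivialized by the
vectors $e_M$ for which $e_M+e$ spans $\tilde M/M$. In both cases
$E_l/S_k$ is a constant subspace $C$ by (F3). Put $W_l=C\cap H$.

If $C=W_l$, then \eqref{std} holds. Otherwise
$C=W_l\oplus\CC(e_M+h)$ with $h\in H$. As $C$ is isotropic,
$h\perp W_l$ and $(h,h)=(e,e)$. Identifying $\tilde V$ with
$V\oplus\CC h$, we get $E_l(F)=\tilde M\oplus W_l$. So $\phi$ is
$\iota$ followed by a standard extension.
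\end{proof}

\section{Direct limits of admissible embeddings and generalized flags}

We recall the construction of \cite{DP} in the form in which we use it.
Let $V$ be a space with a countable basis $\mathcal{E}$. A total
preorder $\preccurlyeq$ on $\mathcal{E}$ defines a \textit{generalized
flag} $\mathcal{F}$ compatible with $\mathcal{E}$, namely the chain of
all subspaces
$$
\Span\{e'\mid e'\prec e\},\qquad\Span\{e'\mid e'\preccurlyeq e\}
\qquad(e\in\mathcal{E}).
$$
In the isotropic cases $\mathcal{E}$ carries an involution
$e\mapsto e^*$ with at most one fixed point, such that $(e,e')\ne0$
exactly when $e'=e^*$. If the involution reverses the preorder, then
$\mathcal{F}$ is stable under $\perp$ and is an \textit{isotropic}
generalized flag.

Exhaust $\mathcal{E}$ by finite subsets, stable under the involution if
there is one, and let $V_N$ be their spans. Let $G_N$ be $SL(V_N)$,
$SO(V_N)$ or $Sp(V_N)$, acting trivially on the remaining basis
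vectors. The \textit{ind-variety of generalized flags}
$\mathbf{Fl}(\mathcal{F},\mathcal{E},V)$, and likewise $\mathbf{FlO}$
and $\mathbf{FlS}$, is the direct limit of the flag varieties
$G_N\cdot(\mathcal{F}\cap V_N)$ under the embeddings
\begin{equation}\label{dp}
g(\mathcal{F}\cap V_N)\mapsto g(\mathcal{F}\cap V_{N+1}),\qquad
g\in G_N.
\end{equation}
The ind-group $\bigcup G_N$ acts on it transitively. In the orthogonal
case we use the connected group, since our flag varieties are
connected.

\begin{proposition}\label{limit}
Let $\phi_N:X_N\hookrightarrow X_{N+1}$ be strict standard extensions
of varieties of flags in spaces $V_N$ with $\dim V_N\to\infty$. Then
$\varinjlim X_N$ is an ind-variety of generalized flags of the same
type.
\end{proposition}

\begin{proof}
In the orthogonal case we pass to a subchain in which all $\dim V_N$
have the same parity. Write $V_{N+1}=V_N\oplus H_N$ and
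$V=\bigcup V_N$. Choose $F^1\in X_1$ and put $F^{N+1}=\phi_N(F^N)$. We
add to $F^N$ the members $0$ and $V_N$, and in the isotropic cases the
orthogonal complements of its members. Choose a basis of $V_1$ adapted
to $F^1$, and a basis of each $H_N$ adapted to the spaces $W_j$ of
$\phi_N$, with involutions as above if there is a form. Let
$\mathcal{E}$ be their union.

By \eqref{std}, the members of $F^{N+1}$ are spanned by basis vectors,
and their intersections with $V_N$ are exactly the members of $F^N$.
For $e,e'\in\mathcal{E}\cap V_N$ put $e\preccurlyeq e'$ if each member
of $F^N$ containing $e'$ contains $e$. This does not depend on $N$ and
is a total preorder. The involution reverses it, since $e\notin D$ is
equivalent to $e^*\in D^\perp$ for a member $D$. The resulting
generalized flag satisfies $\mathcal{F}\cap V_N=F^N$. Now $\phi_N$ is
$G_N$-equivariant and takes $F^N$ to $F^{N+1}$, so it is the embedding
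\eqref{dp}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\phi_N:X_N\hookrightarrow X_{N+1}$, $N\ge1$, be admissible linear
embeddings of ordinary, orthogonal or symplectic varieties of flags in
spaces $V_N$ with $\dim V_N\to\infty$. Then $\varinjlim X_N$ is
isomorphic to an ind-variety of generalized flags of the same type. In
particular it is homogeneous for $SL(\infty)$, $SO(\infty)$ or
$Sp(\infty)$, respectively.
\end{theorem}

\begin{proof}
By Proposition \ref{limit}, it is enough to find a chain of strict
standard extensions with the same limit. In the symplectic case the
given chain is one, by Theorem \ref{finite}. In the ordinary case it
becomes one after dualizing $X_2,X_3,\dots$ in turn where necessary.

Consider the orthogonal case. Every factor of $X_N$ is the source of a
component, so the Picard rank does not decrease along the chain. By
\eqref{spin} neither does the number of spinor factors, which is at
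most $2$. After dropping finitely many terms, this number is constant,
$\dim V_N\ge9$, and the Picard rank is either always $1$ or always at
least $2$.

Let the rank be $1$. If the $X_N$ are spinor grassmannians, we take
them of defect $0$ and apply Proposition \ref{top}(i). Otherwise each
$\phi_N$ is standard or exceptional by Proposition \ref{grass}. A
standard extension does not lower the defect. An exceptional morphism
raises it from at most $4$ to at least $8$, because $\dim Z\ge10$. So
at most one $\phi_N$ is exceptional, and we start the chain after it.

Let the rank be at least $2$, so that Theorem \ref{finite} applies. If
$\iota$ occurs only finitely often, we drop an initial part of the
chain. Otherwise the varieties $\tilde X_N$, for those $N$ at which
$\iota$ occurs, form a chain with the same limit. Each of its
embeddings starts in defect $0$ and is a standard extension followed by
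$\iota$. Such a composition is itself a standard extension: $\iota$
only replaces $H$ by $H\oplus\CC e$, and $W_l$ by a maximal isotropic
subspace of $H\oplus\CC e$ containing it.
\end{proof}

\section{Appendix}

The two examples below are not used in the proofs. They show that
exceptional morphisms and the embedding $\iota$ cannot be left out of
Proposition \ref{grass} and Theorem \ref{finite}. In both, $V$ is an
orthogonal space of dimension $9$.

\begin{example}
The spinor grassmannian $Z=GO(4,V)$ lies in the invariant quadric of
$\PP(\Delta)$, where $\Delta$ is the spin module of dimension $16$.
Each $x\in GO(3,V)$ defines the line $\{M\mid M\supset x\}$ on $Z$,
hence an isotropic plane in $\Delta$. The morphism
$GO(3,V)\to GO(2,\Delta)$ so obtained is linear by \eqref{lambda}. It
is not degenerate, as these planes span $\Delta$ and have zero
intersection. It is not a standard extension, as $2<3$. So it is
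exceptional. Compare the special embeddings of \cite{PTs}.
\end{example}

\begin{example}
The embedding $\iota:FlO(2,4,V)\hookrightarrow FlO(2,5,\tilde V)$ is
linear; recall that $\OO(1)$ on $GO(4,V)$ is the generator of the
Picard group, a square root of $\det S^\vee$. It is not a standard
extension, since it lowers the defect of the last member. It is
nevertheless admissible.

Condition (a) holds because the target has dimension $16$, while every
variety of subflags has dimension at least $10$. The spinor component
is an isomorphism onto a Fano variety of dimension $10$ and index $8$,
whereas ordinary grassmannians and quadrics of dimension $10$ have
index $7$, $10$ or $11$. The other component is the inclusion of the
$11$-dimensional variety $GO(2,V)$ into $GO(2,\tilde V)$. An ordinary
grassmannian or a quadric between the two would be linearly embedded
and would contain a linear $\PP^4$. But projective subspaces of
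$GO(2,\tilde V)$ have dimension at most $3$. Hence (b) holds as well.
\end{example}

\end{document}
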